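\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chiral symmetry breaking from energy--entropy balance]{Chiral symmetry breaking in a lattice Nambu--Jona-Lasinio model from energy--entropy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
{\bf Abstract:}
Goto and Koma proved long-range order for staggered fermions with a strong four-fermion interaction, at low temperatures in dimensions $\nu\ge3$ and at zero temperature in $\nu\ge2$.
We give a short, self-contained proof of both theorems.
The energy--entropy balance inequality, applied to a particle-hole transformation multiplied by an exponential weight, gives a Peierls bound that is uniform down to zero temperature.
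Neither reflection positivity nor any expansion is used, and the argument covers low positive temperatures in $\nu=2$ as well.
\bigskip

\section{Introduction}

In the model of Nambu and Jona-Lasinio \cite{NJL}, massless fermions acquire a mass because a four-fermion interaction breaks their chiral symmetry.
For staggered lattice fermions \cite{KS,Susskind}, the mass operator is the staggered charge density, so that mass generation amounts to the formation of a charge density wave.

Salmhofer and Seiler \cite{SS} established chiral symmetry breaking for Euclidean lattice gauge theory at infinite coupling.
Goto and Koma \cite{GK} treated a Hamiltonian model in which the hopping term is kept.
Their proof combines reflection positivity for fermions \cite{JP} with the infrared bounds of Dyson, Lieb and Simon \cite{DLS}.
For a recent result on Euclidean Gross--Neveu models, also based on reflection positivity, see \cite{FG}.

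The symmetry in \cite{GK} is discrete, which suggests the argument of Peierls \cite{Peierls}.
The difficulty is to bound the probability of a contour when the hopping does not commute with the interaction.
Such bounds have been obtained from path expansions \cite{Ginibre,Kennedy}, from chessboard estimates combined with exponential localization \cite{FL}, and from quantum Pirogov--Sinai theory \cite{BKU,DFF}.
Lemberger and Macris \cite{LM} used contours for strongly repulsive fermions in a range of positive temperatures.
Recent work on the Gibbs states of perturbed quantum codes \cite{LMF,DLV} also proceeds by expansions.
Closest to our approach is that of Yin and Lucas \cite{YL}, who bound contour probabilities in low-lying eigenstates of spin systems by iterating the Schr\"odinger equation.

In this paper we obtain the contour bound directly in the Gibbs state, from two applications of Jensen's inequality.
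Weight the state exponentially by the number of broken bonds on a contour, and then exchange particles and holes inside the contour.
If the weighted state had many more than half of these bonds broken, this operation would release more energy than thermal equilibrium allows.
The rest of the proof is classical counting.

Section~\ref{sec:model} contains the model and the theorems, and Section~\ref{sec:peierls} the contour bound.
Long-range order is deduced at positive temperatures in Section~\ref{sec:positive} and in the ground states in Section~\ref{sec:zero}.
Appendix~\ref{app:mass}, which is not needed for the theorems, passes from long-range order to a spontaneous mass.

\section{Model and Results}
\label{sec:model}

Let $\nu\ge2$ and $L\ge2$, and regard $\Lambda:=\{-L+1,\dots,L\}^\nu$ as a torus with unit vectors $e_1,\dots,e_\nu$.
Each site carries a fermion operator $\psi(x)$, with $\{\psi(x),\psi^\dagger(y)\}=\delta_{x,y}$ and $\{\psi(x),\psi(y)\}=0$.
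Put
\[
\rho(x):=\psi^\dagger(x)\psi(x)-\tfrac12,\qquad
\sigma_x:=2(-1)^{x^{(1)}+\dots+x^{(\nu)}}\rho(x),\qquad
O^{(\Lambda)}:=\frac12\sum_{x\in\Lambda}\sigma_x .
\]
The $\sigma_x$ commute and have eigenvalues $\pm1$, and $O^{(\Lambda)}$ is the mass operator.
The Hamiltonian of \cite{GK} is
\begin{align*}
H^{(\Lambda)}(m)&:=i\kappa\sum_{x\in\Lambda}\sum_{\mu=1}^\nu(-1)^{\theta_\mu(x)}
[\psi^\dagger(x)\psi(x+e_\mu)-\psi^\dagger(x+e_\mu)\psi(x)]\\
&\quad+mO^{(\Lambda)}+g\sum_{x\in\Lambda}\sum_{\mu=1}^\nu\rho(x)\rho(x+e_\mu),
\end{align*}
where $\kappa,m\in\mathbb R$ and $g>0$.
Here $\theta_\mu(x)$ equals $x^{(1)}+\dots+x^{(\mu-1)}$, increased by $1$ when $x^{(\mu)}=L$.
These signs will play no role.

We denote by $\langle\cdots\rangle_{\beta,m}^{(\Lambda)}$ the Gibbs state of $H^{(\Lambda)}(m)$ at inverse temperature $\beta$, and set
\[
m_{\rm LRO}^{(\Lambda)}(\beta):=|\Lambda|^{-1}\sqrt{\langle[O^{(\Lambda)}]^2\rangle_{\beta,0}^{(\Lambda)}},\qquad
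\omega_0^{(\Lambda)}(\cdots):=\lim_{\beta\nearrow\infty}\langle\cdots\rangle_{\beta,0}^{(\Lambda)}.
\]
Our first statement concerns positive temperatures.

\begin{theorem}
\label{thm:positive}
Let $\nu\ge2$ and $0<\varepsilon<1$.
There are $\alpha_0,a_0>0$, depending only on $\nu$ and $\varepsilon$, with the following property.
If $|\kappa|/g\le\alpha_0$ and $\beta\ge\beta_0:=a_0/g$, then for all $L\ge2$ and $x,y\in\Lambda$,
\[
\langle\sigma_x\sigma_y\rangle_{\beta,0}^{(\Lambda)}\ge1-\varepsilon,
\qquad\text{and hence}\qquad
m_{\rm LRO}^{(\Lambda)}(\beta)\ge\tfrac12\sqrt{1-\varepsilon}.
\]
\end{theorem}

The same constant $\alpha_0$ works for the ground states.

\begin{theorem}
\label{thm:zero}
Let $\nu\ge2$, $0<\varepsilon<1$ and $|\kappa|/g\le\alpha_0$. Then for all $L\ge2$,
\[
|\Lambda|^{-2}\,\omega_0^{(\Lambda)}([O^{(\Lambda)}]^2)\ge\tfrac14(1-\varepsilon).
\]
\end{theorem}

The bounds are uniform in $L$, so they hold for every limit $\Lambda\nearrow\mathbb Z^\nu$.
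They therefore contain Theorems~2.1 and~2.2 of \cite{GK}.
As in \cite{GK}, the condition on the temperature is that $\beta g$ be large.

\begin{remark}
We compare the proof with earlier ones and record the sources of its ingredients.
\begin{enumerate}
\item The proof in \cite{GK} goes through a reflection positive form of the Hamiltonian, Gaussian domination, an infrared bound for the Duhamel function, and the transfer of that bound to equal-time correlations.
None of these steps occurs here.
Our proof applies unchanged to arbitrary real bond-dependent amplitudes $\kappa_b$ with $|\kappa_b|\le\alpha_0g$.
On the other hand, the infrared bound gives much better numerical constants.
\item The case $\nu=2$, $\beta<\infty$ is not covered by \cite{GK}, but it lies within the scope of contour expansions such as \cite{LM,DFF}.
What we claim as new is the short proof of Proposition~\ref{prop:peierls}.
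\item Yin and Lucas \cite{YL} also flip the interior of a contour and follow the number of broken bonds on it.
Their localization argument, which has a precursor in \cite{FL}, is a recursion in that number for an eigenfunction.
We replace the recursion by an exponential weight, in the manner of Combes and Thomas \cite{CT}.
We replace the variational principle by the Roepstorff--Araki--Sewell inequality \cite[Thm.~5.3.15]{BR}, and this is what gives access to positive temperatures.
The counting in Section~\ref{sec:positive} is a version of the standard one.
\end{enumerate}
\end{remark}

\section{Energy--Entropy Balance and the Peierls Bound}
\label{sec:peierls}

From now on we write $\langle\cdots\rangle:=\langle\cdots\rangle_{\beta,0}^{(\Lambda)}$.
For a nearest-neighbor bond $b=\{x,y\}$, let $d_b:=(1-\sigma_x\sigma_y)/2$ be the projection onto the states in which $b$ is \emph{broken}.
Since $g\rho(x)\rho(y)=gd_b/2-g/4$, the Hamiltonian $H^{(\Lambda)}(0)$ equals, up to an additive constant,
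\[
H:=\sum_bT_b+\frac g2\sum_bd_b,\qquad
T_b:=\pm i\kappa[\psi^\dagger(x)\psi(y)-\psi^\dagger(y)\psi(x)].
\]
We have $T_b^2=\kappa^2(1-d_b')$, where $d_b'$ is the projection onto equal occupation numbers at $x$ and $y$, and so $\|T_b\|=|\kappa|$.

For $A\subset\Lambda$, let $\partial A$ be the set of bonds with exactly one end in $A$.
Sets of this form are called \emph{cuts}.
The goal of this section is the following estimate.

\begin{proposition}[Peierls bound]
\label{prop:peierls}
Let $\lambda>0$, and suppose that
\begin{equation}
\label{eq:conditions}
\frac{|\kappa|}{g}\le\frac{e^{-4\nu\lambda}}{64\nu},\qquad\beta g\ge16\lambda .
\end{equation}
Then every cut $\gamma$ satisfies
\[
\Bigl\langle\prod_{b\in\gamma}d_b\Bigr\rangle\le e^{-\lambda|\gamma|/2}.
\]
\end{proposition}

The only property of the Gibbs state that we need is the following classical inequality.

\begin{lemma}[Energy--entropy balance]
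\label{lem:eeb}
For every operator $X\ne0$,
\[
\beta\,\frac{\langle X^\dagger[H,X]\rangle}{\langle X^\dagger X\rangle}
\ge\log\frac{\langle X^\dagger X\rangle}{\langle XX^\dagger\rangle}.
\]
\end{lemma}

\begin{proof}
Work in an orthonormal eigenbasis of $H$, with energies $E_j$ and Gibbs probabilities $p_j$.
The numbers $w_{ij}:=p_j|X_{ij}|^2/\langle X^\dagger X\rangle$ sum to $1$, and
\[
\sum_{i,j}w_{ij}(E_i-E_j)=\frac{\langle X^\dagger[H,X]\rangle}{\langle X^\dagger X\rangle},\qquad
\sum_{i,j}w_{ij}e^{-\beta(E_i-E_j)}=\frac{\langle XX^\dagger\rangle}{\langle X^\dagger X\rangle}.
\]
The claim is Jensen's inequality for the exponential function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
Let $\gamma=\partial A$ and $n:=|\gamma|$, and define
\[
N:=\sum_{b\in\gamma}d_b,\qquad F:=e^{\lambda N},\qquad
U:=\prod_{z\in A}[\psi(z)+\psi^\dagger(z)],
\]
with any order of the factors in $U$.
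The operator $U$ is unitary, and the anticommutation relations give
\[
U^\dagger\psi(x)U=
\begin{cases}
(-1)^{|A|-1}\psi^\dagger(x)&\text{for }x\in A,\\
(-1)^{|A|}\psi(x)&\text{for }x\notin A.
\end{cases}
\]
Thus conjugation by $U$ reverses $\sigma_x$ exactly for $x\in A$.
It sends $d_b$ to $1-d_b$ for $b\in\gamma$, and it fixes both $d_b$ and $T_b$ for $b\notin\gamma$.
For a bond inside $A$, the invariance of $T_b$ is the identity
\[
\psi(x)\psi^\dagger(y)-\psi(y)\psi^\dagger(x)=\psi^\dagger(x)\psi(y)-\psi^\dagger(y)\psi(x).
\]
Since $F$ commutes with every $d_b$, it follows that
\begin{equation}
\label{eq:key}
U^\dagger HU-FHF^{-1}=g\Bigl(\frac n2-N\Bigr)+R,\qquad
R:=\sum_b\bigl(U^\dagger T_bU-FT_bF^{-1}\bigr).
\end{equation}

A term of $R$ vanishes unless $b$ shares a site with a bond of $\gamma$, and there are at most $4\nu n$ such $b$.
At most $4\nu$ of the factors of $F=\prod_{b'\in\gamma}e^{\lambda d_{b'}}$ fail to commute with a given $T_b$, and $1\le e^{\lambda d_{b'}}\le e^\lambda$.
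Hence $\|FT_bF^{-1}\|\le e^{4\nu\lambda}|\kappa|$, and by \eqref{eq:conditions},
\begin{equation}
\label{eq:R}
\|R\|\le4\nu n\cdot2e^{4\nu\lambda}|\kappa|\le gn/8 .
\end{equation}

Now apply Lemma~\ref{lem:eeb} to $X:=UF$. We have
\[
X^\dagger[H,X]=F(U^\dagger HU-FHF^{-1})F,\qquad X^\dagger X=F^2\ge1,\qquad XX^\dagger\le e^{2\lambda n}.
\]
In terms of the weighted state $\langle B\rangle_F:=\langle FBF\rangle/\langle F^2\rangle$, the lemma and \eqref{eq:key} therefore give
\[
g\Bigl(\frac n2-\langle N\rangle_F\Bigr)+\|R\|\ge-\frac{2\lambda n}{\beta}\ge-\frac{gn}8 .
\]
By \eqref{eq:R}, this implies $\langle N\rangle_F\le3n/4$.
Jensen's inequality in the weighted state yields
\[
\langle F^2\rangle^{-1}=\langle e^{-2\lambda N}\rangle_F\ge e^{-2\lambda\langle N\rangle_F}\ge e^{-3\lambda n/2}.
\]
Finally, $\prod_{b\in\gamma}d_b$ is the projection onto $\{N=n\}$, so it is at most $e^{-2\lambda n}F^2$.
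Its expectation is therefore at most $e^{-\lambda n/2}$.
\end{proof}

\section{Long-range order at positive temperatures}
\label{sec:positive}

The remaining argument is classical.
The joint distribution of the commuting operators $\sigma_z$ in the state $\langle\cdots\rangle$ is a probability measure $\mathbb P$ on $\{\pm1\}^\Lambda$.
Let $D:=\partial\{z:\sigma_z=-1\}$ be the random set of broken bonds.
Under \eqref{eq:conditions}, Proposition~\ref{prop:peierls} says that
\begin{equation}
\label{eq:prob}
\mathbb P(\gamma\subset D)\le e^{-\lambda|\gamma|/2}\quad\text{for every cut }\gamma .
\end{equation}

Fix $x,y\in\Lambda$.
A cut $\partial A$ \emph{separates} $x$ and $y$ if exactly one of them lies in $A$.
This depends only on the cut, which determines $A$ up to complement.
For $k<2L$, let $S_k$ be the set of bonds on the straight segments from $x$ to $x+ke_1$ and from $y$ to $y+ke_2$.
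The next lemma takes care of the topology of the torus.

\begin{lemma}
\label{lem:small}
Let $C$ be a set of $k<2L$ bonds that contains an even number of sides of every plaquette.
Then $C$ is a cut.
If $C\cap S_k=\emptyset$, this cut does not separate $x$ and $y$.
\end{lemma}

\begin{proof}
Extend $C$ periodically to $\mathbb Z^\nu$.
For $z\in\mathbb Z^\nu$, let $\tau(z):=(-1)^r$, where $r$ is the number of steps in $C$ of a path from $0$ to $z$.
Any two such paths are related by backtrackings and moves across plaquettes, so $\tau$ is well defined.
It changes sign exactly across the bonds of $C$.
Consequently, $\tau(z)\tau(z+2Le_\mu)$ does not depend on $z$.
This product equals $1$, because one of the $(2L)^{\nu-1}>k$ closed lines in direction $\mu$ has no bond in $C$.
Thus $\tau$ is a function on $\Lambda$, and $C=\partial\{\tau=-1\}$.

One of the $k+1$ disjoint hyperplanes $\{z^{(1)}=x^{(1)}+j\}$, $0\le j\le k$, contains no bond of $C$.
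The same holds for one of the hyperplanes $\{z^{(2)}=y^{(2)}+j\}$, $0\le j\le k$.
These two hyperplanes intersect, so $\tau$ is constant on their union.
If $C\cap S_k=\emptyset$, the two segments join $x$ and $y$ to this union without using $C$, and so $\tau(x)=\tau(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Call two bonds adjacent if they are sides of a common plaquette.
Call a connected set of $k\ge1$ bonds \emph{relevant} if $k\ge2L$, or if $k<2L$ and the set meets $S_k$.

Suppose that $\sigma_x\ne\sigma_y$, so that the cut $D$ separates $x$ and $y$.
The set $D$ contains an even number of sides of every plaquette, and hence so does each of its connected components.
By Lemma~\ref{lem:small}, each irrelevant component is a cut that does not separate $x$ and $y$.
Remove these components from $D$.
Because $\partial A\,\triangle\,\partial B=\partial(A\triangle B)$, what remains is a cut that still separates $x$ and $y$.
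Thus $D$ contains a nonempty cut all of whose components are relevant.
Summing \eqref{eq:prob} over all such cuts, we obtain
\begin{equation}
\label{eq:union}
\mathbb P(\sigma_x\ne\sigma_y)\le\prod_{C\text{ relevant}}\bigl(1+e^{-\lambda|C|/2}\bigr)-1\le e^s-1,
\qquad s:=\sum_{C\text{ relevant}}e^{-\lambda|C|/2}.
\end{equation}

A relevant set of size $k$ contains one of at most $\nu k^\nu$ prescribed bonds.
Indeed, $|S_k|\le2k$ when $k<2L$, while for $k\ge2L$ the whole torus has only $\nu(2L)^\nu\le\nu k^\nu$ bonds.
Starting from such a bond, a walk around a spanning tree visits the whole set in $2k-2$ steps, with at most $6\nu$ choices at each step.
The number of relevant sets of size $k$ is therefore at most
\[
\nu k^\nu(6\nu)^{2k-2}\le c_\nu^k,\qquad c_\nu:=2^\nu(6\nu)^2 .
\]

Choose $\lambda$ so that $c_\nu e^{-\lambda/2}=\varepsilon/8$, and set $\alpha_0:=e^{-4\nu\lambda}/(64\nu)$ and $a_0:=16\lambda$.
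The hypotheses of the theorem are then exactly \eqref{eq:conditions}.
We get $s\le\sum_{k\ge1}(\varepsilon/8)^k\le\varepsilon/4$, and \eqref{eq:union} gives $\mathbb P(\sigma_x\ne\sigma_y)\le2s\le\varepsilon/2$.
Hence $\langle\sigma_x\sigma_y\rangle\ge1-\varepsilon$.
Summing over $x$ and $y$,
\begin{equation}
\label{eq:lro}
\frac{\langle[O^{(\Lambda)}]^2\rangle}{|\Lambda|^2}
=\frac1{4|\Lambda|^2}\sum_{x,y\in\Lambda}\langle\sigma_x\sigma_y\rangle\ge\frac{1-\varepsilon}4 ,
\end{equation}
which completes the proof.
\end{proof}

\section{Long-range order at zero temperature}
\label{sec:zero}

The bound \eqref{eq:lro} holds for all $\beta\ge\beta_0$, and $\alpha_0$ does not depend on $\beta$.
Letting $\beta\nearrow\infty$ at fixed $\Lambda$ proves Theorem~\ref{thm:zero}. \qed

\appendix

\section{From long-range order to a spontaneous mass}
\label{app:mass}

In \cite{GK}, the spontaneous mass is deduced from long-range order by the theorem of Koma and Tasaki \cite{KT}.
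For completeness we give a direct argument, with a trial operator of the kind used in \cite{KHL}.
We show that, under the hypotheses of Theorem~\ref{thm:positive} and for every $m>0$,
\begin{equation}
\label{eq:mass}
-\frac{\langle O^{(\Lambda)}\rangle_{\beta,m}^{(\Lambda)}}{|\Lambda|}
\ge\frac{1-\varepsilon}2-\frac{8\nu|\kappa|+\beta^{-1}\log4}{m|\Lambda|}.
\end{equation}
This bound survives the limit $\beta\nearrow\infty$.
Taking $\Lambda\nearrow\mathbb Z^\nu$ and then $m\searrow0$, one finds that the expectation of the mass operator per site has modulus at least $(1-\varepsilon)/2$, both at low and at zero temperature.

Write $O:=O^{(\Lambda)}$, $M:=m_{\rm LRO}^{(\Lambda)}(\beta)$, $Z_m:=\mathrm{tr}\,e^{-\beta(H+mO)}$ and $G:=\frac12-O/|\Lambda|$, so that $0\le G\le1$.
The unitary $U$ of Section~\ref{sec:peierls} with $A=\Lambda$ preserves $H$ and reverses $O$.
The odd moments of $O$ therefore vanish, and
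\[
\langle G^2\rangle=\tfrac14+M^2\in[\tfrac14,\tfrac12],\qquad\langle GOG\rangle=-|\Lambda|M^2 .
\]
Moreover, $\|[H,G]\|\le2\nu|\kappa|$, since each of the $\nu|\Lambda|$ bonds has $\|[T_b,O]\|\le2|\kappa|$.
Repeat the proof of Lemma~\ref{lem:eeb} with $X=G$, letting the index $i$ run over an eigenbasis of $H+mO$ and $j$ over one of $H$.
This gives the second inequality in
\begin{align*}
\frac{4Z_m}{Z_0}\ge\frac{\mathrm{tr}\,(Ge^{-\beta(H+mO)}G)}{Z_0\langle G^2\rangle}
&\ge\exp\Bigl(-\beta\,\frac{\langle G[H,G]\rangle+m\langle GOG\rangle}{\langle G^2\rangle}\Bigr)\\
&\ge\exp\bigl(2\beta m|\Lambda|M^2-8\beta\nu|\kappa|\bigr).
\end{align*}
By the convexity of $\log Z_m$ in $m$, we have $-\beta m\langle O\rangle_{\beta,m}^{(\Lambda)}\ge\log(Z_m/Z_0)$.
Together with $2M^2\ge(1-\varepsilon)/2$, this proves \eqref{eq:mass}.

\end{document}
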